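# Arithmetic Macaulayfication from generic freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cutkosky–Hà criterion for a projective scheme to have an arithmetic Macaulayfication. The original proof rests on Kawasaki's Macaulayfication theory and on resolution of singularities. We use neither. We choose parameters $x_1,\dots,x_n$ by generic freeness and blow up $(x_1,x_2)(x_2,x_3)\cdots(x_{n-1},x_n)$. An induction with two short exact sequences shows that the blow-up is Cohen–Macaulay and that the cohomology of the structure sheaf is unchanged. We also give a direct proof of the Cutkosky–Hà theorem on truncated Rees algebras.

## 1. Introduction

Throughout, $k$ is any field and CM means Cohen–Macaulay. A projective $k$-scheme is *arithmetically CM* if it is Proj of a CM standard graded $k$-algebra. An *arithmetic Macaulayfication* of $X$ is a proper birational morphism $Y\to X$ with $Y$ arithmetically CM. We call $X$ *unmixed* if it is equidimensional and has no embedded components.

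The main theorem of Cutkosky and Hà is the following criterion [CH, Theorems 1.5 and 1.3]. They state part (2) in characteristic zero.

**Theorem A.** *Let $X$ be a projective $k$-scheme of dimension $d\ge1$, and consider the condition*
$$H^0(X,\mathcal O_X)=k,\qquad H^i(X,\mathcal O_X)=0\quad(0<i<d).\tag{$*$}$$

1. *If $X$ is unmixed and satisfies $(*)$, then $X$ has an arithmetic Macaulayfication.*
2. *If $X$ is nonsingular, then $X$ has an arithmetic Macaulayfication if and only if it satisfies $(*)$.*

The assumption $d\ge 1$ is tacit in [CH, Theorem 1.3]. It is needed, since two reduced points form an arithmetically CM scheme.

The difficult step is the following statement.

**Theorem M.** *Every unmixed projective $k$-scheme $X$ has a birational blow-up $\pi:Y\to X$ such that $Y$ is CM, $\pi_*\mathcal O_Y=\mathcal O_X$, and $R^i\pi_*\mathcal O_Y=0$ for $i>0$.*

### Previous proofs

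Cutkosky and Hà deduce Theorem M from two long papers of Kawasaki [K1, K2] and a theorem of Lipman [L, Theorem 4.1]. Kawasaki, following work of Faltings [F] and Brodmann [B], blows up a product of ideals built from a p-standard system of parameters. His analysis rests on the theory of d-sequences. The later treatments [CC, Č] build on his construction.

A recent preprint of MacBrough [M] builds instead on Brodmann's construction. It obtains *normal* Macaulayfications, with vanishing higher direct images in the quasi-projective case. I know it only from excerpts, so I do not compare the proofs in detail. These works treat more general schemes or reach stronger conclusions than Theorem M, and those extensions are not claimed here.

For the necessity in A(2), Cutkosky and Hà use Hironaka's theorems. The shortest argument I know in the literature is due to Bhatt [DLMV, Lemma 2.4] and works in every characteristic. It splits $\mathcal O_X\to Rf_*\mathcal O_Y$ using the multiplication and the trace of the perfect complex $Rf_*\mathcal O_Y$.

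### What is new

The main contribution is the proof of Theorem M in §2. It keeps one idea from p-standard systems of parameters, a notion due to N. T. Cuong: each parameter is chosen to kill a defect of the quotient by the earlier ones. Here we ask that multiplication by the parameter *factor through a free module*. Generic freeness provides such a factorization, and it survives every pullback. It then controls depth and global cohomology at the same time. No d-sequences, colon identities, dualizing complexes or CM criteria for Rees algebras are needed.

The other two simplifications are more modest.

- In §3 we run Bhatt's trace idea on a single coherent sheaf. This removes the multiplication on $Rf_*\mathcal O_Y$ and leaves only traces of matrices.
- In §4 we prove the other principal result of [CH], on truncated Rees algebras, by inspecting one Čech complex.

We use only textbook facts, for which see [BH, H, St]. These are Noether normalization, basic properties of blow-ups, depth and local cohomology, Serre vanishing and Serre duality. The zero module has depth $\infty$.

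## 2. Proof of Theorem M

### The parameters

**Lemma 1.** *Let $A$ be a polynomial ring over $k$ in $n$ variables of positive degrees, and let $N$ be a finite graded $A$-module. There is a homogeneous system of parameters $x_1,\dots,x_n$ of $A$ with the following property. Put*
$$S_c=k[x_c,\dots,x_n],\qquad N_c=N/(x_1,\dots,x_{c-1})N .$$
*Then, for each $c$, multiplication by $x_c$ on the $S_c$-module $N_c$ factors through a finite free $S_c$-module.*

*Proof.* We use induction on $n$, the case $n=0$ being empty. A maximal linearly independent family of homogeneous elements of $N$ spans a free submodule $F_0$ with $N/F_0$ torsion. Choose a homogeneous $x_1\neq0$ of positive degree with $x_1N\subset F_0$. Then multiplication by $x_1$ factors through $F_0$.

Extend $x_1$ to a homogeneous system of parameters $x_1,z_2,\dots,z_n$ of $A$. The module $N/x_1N$ is finite over $k[z_2,\dots,z_n]$, so induction supplies $x_2,\dots,x_n$ in that ring. Now $A$ is finite over $S_1$. It is also free over $S_1$, because it is graded and CM. Hence $F_0$ is finite free over $S_1$. ∎

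### The blow-up

Put $W_n=\operatorname{Spec}k[x_n]$. For $c<n$ define
$$W_c=\{x_cv=x_{c+1}u\}\ \subset\ W_{c+1}\times\operatorname{Spec}k[x_c]\times\mathbb P^1_{[u:v]} .$$
This is the blow-up of $W_{c+1}\times\mathbb A^1$ along the regular sequence $x_c,x_{c+1}$. Descending induction on $c$ gives three properties.

- $W_c$ is the blow-up of $\operatorname{Spec}S_c$ along $\prod_{j=c}^{n-1}(x_j,x_{j+1})$. In particular it is integral, of dimension $n-c+1$.
- $W_c$ is CM, since it is a Cartier divisor in a CM scheme.
- $H^0(W_c,\mathcal O)=S_c$ and $H^i(W_c,\mathcal O)=0$ for $i>0$. Indeed, the ideal sheaf of that divisor is the pullback of $\mathcal O_{\mathbb P^1}(-1)$, which has no cohomology.

Call a finite $S_c$-module $M$ **good** if its ordinary pullback $G=M\otimes_{S_c}\mathcal O_{W_c}$ satisfies:

**(a)** $\operatorname{depth}G_w\ge\dim W_c-1$ at every closed point $w$;

**(b)** the map $M\to H^0(W_c,G)$ is bijective, and $H^i(W_c,G)=0$ for $i>0$.

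**Proposition 2.** *In the situation of Lemma 1, the $S_c$-modules $N_c$ and $N_c/x_cN_c$ are good for every $c$.*

*Proof.* Every finite $S_n$-module is good, because $W_n=\operatorname{Spec}S_n$ is an affine line. The following two steps complete a descending induction on $c$.

**Step 1. If $N_c/x_cN_c$ is good, then so is $N_c$.**

Write $W=W_c$ and $x=x_c$, and let $G$ be the pullback of $N_c$. By Lemma 1, multiplication by $x$ is a composite
$$N_c\xrightarrow{\ \alpha\ }S_c^r\xrightarrow{\ \beta\ }N_c .$$
Pull these maps back to $W$. Since $x$ is a nonzerodivisor on $\mathcal O_W$, the map $\alpha$ kills the kernel of $x:G\to G$. Therefore *the inclusion $xG\subset G$ factors through a free sheaf*:
$$xG\longrightarrow\mathcal O_W^r\xrightarrow{\ \beta\ }G,\qquad xg\mapsto\alpha(g)\mapsto xg .$$
So this inclusion induces zero on every cohomology functor that vanishes on $\mathcal O_W$. The sequence $0\to xG\to G\to G/xG\to0$ thus gives injections
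$$H^i_w(G)\hookrightarrow H^i_w(G/xG)\qquad(w\text{ closed},\ i<\dim W),\tag{1}$$
$$H^i(W,G)\hookrightarrow H^i(W,G/xG)\qquad(i>0).$$
These prove (a) and the vanishing in (b).

It remains to consider $\eta:N_c\to H^0(W,G)$. Since $N_c/xN_c$ is good, every section of $G$ is congruent modulo $\operatorname{im}\eta$ to a section of $xG$. Such a section lies in $\beta(H^0(W,\mathcal O_W^r))=\eta(\beta(S_c^r))$. So $\eta$ is surjective.

Suppose $\eta(m)=0$. Then $m=xm'$ for some $m'$, because $N_c/xN_c$ is good. Also $\alpha(m)=0$, because $S_c^r=H^0(W,\mathcal O_W^r)$. Hence $\alpha(m')=0$, and $m=\beta\alpha(m')=0$.

**Step 2. If $N_{c+1}$ and $N_{c+1}/x_{c+1}N_{c+1}$ are good over $S_{c+1}$, then $N_c/x_cN_c$ is good over $S_c$.**

Now write $W=W_{c+1}$, $y=x_{c+1}$ and $e=\dim W=\dim W_c-1$. Let $G$ be the pullback of $N_{c+1}$ to $W$, and put $\bar G=G/yG$. Let $p:W\times\mathbb P^1\to W$ be the projection, and let $\sigma$ be its section $u=0$.

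The module $N_c/x_cN_c$ is $N_{c+1}$ with $x_c$ acting as zero. Its pullback $G'$ to $W_c$ is therefore the restriction of $p^*G$ to
$$W_c\cap\{x_c=0\}=\{yu=0\}\subset W\times\mathbb P^1 .$$
Restricting further to $u=0$ and to $y=0$ gives an exact sequence
$$0\to G'\to\sigma_*G\oplus p^*\bar G\to\sigma_*\bar G\to0.\tag{2}$$
Indeed, on the chart $v=1$, exactness is the identity $G[u]/yuG[u]=G\oplus u\bar G[u]$. Where $u\ne0$, it says that $G'=p^*\bar G$.

The map $p^*\bar G\to\sigma_*\bar G$ is an isomorphism on all global cohomology groups. By (2), so is $G'\to\sigma_*G$. Thus (b) for $G$ gives (b) for $G'$.

For (a), let $z$ be a closed point of $W\times\mathbb P^1$, and put $w=p(z)$. We have
$$\operatorname{depth}(p^*\bar G)_z=\operatorname{depth}\bar G_w+1\ge e .$$
This settles the points off the section. If $z=\sigma(w)$ and $i<e$, then (2) gives an exact sequence
$$H^{i-1}_w(\bar G)\to H^i_z(G')\to H^i_w(G)\to H^i_w(\bar G).$$
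The first group vanishes, since $\operatorname{depth}\bar G_w\ge e-1$. The last map is injective by (1). Hence $H^i_z(G')=0$ for all $i<e$, which is (a). ∎

### Conclusion of the proof

Write $X=\operatorname{Proj}R$, with $R$ a quotient of a standard graded polynomial ring by a saturated ideal. Put $n=\dim R$, and choose a graded Noether normalization $A\subset R$. Since $X$ is unmixed, $R$ is torsion-free over $A$.

As in Lemma 1, some nonzero homogeneous element of $A$ multiplies $R$ into a graded free submodule. After shifting degrees, we get an exact sequence of finite graded $A$-modules
$$0\to R\to F\to N\to0\qquad\text{with }F\text{ free}.$$
Apply Lemma 1 to $N$. Put $S=S_1$ and $W=W_1$, so that $\rho:W\to\operatorname{Spec}S$ is the blow-up of
$$J=(x_1,x_2)(x_2,x_3)\cdots(x_{n-1},x_n).$$
Let $\mathcal B$ be the image of $\rho^*R\to\rho^*F$. We have an exact sequence
$$0\to\mathcal B\to\rho^*F\to\rho^*N\to0 .$$
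The module $F$ is free over $S$, and $N$ is good. By (a) and the depth lemma, $\mathcal B$ has depth $n$ at every closed point. By (b),
$$H^0(W,\mathcal B)=\ker(F\to N)=R,\qquad H^i(W,\mathcal B)=0\quad(i>0).$$

The map $\rho^*R\to\rho^*F$ is injective away from $\rho^{-1}V(J)$, and its target is torsion-free. So $\mathcal B$ is the quotient of the algebra $\rho^*R$ by its $J$-power torsion. In other words, $Z=\operatorname{Spec}_W\mathcal B$ is the strict transform of $\operatorname{Spec}R$. This is the blow-up of $\operatorname{Spec}R$ along $JR$ [St, Tag 080E].

Since $Z$ is finite over $W$, we have shown that $Z$ is CM, that $H^0(Z,\mathcal O_Z)=R$, and that $H^i(Z,\mathcal O_Z)=0$ for $i>0$.

Finally, let $\pi:Y\to X$ be the blow-up along the homogeneous ideal $JR$. It is birational, because $JR$ contains the nonzerodivisor $x_1\cdots x_{n-1}$. For $\ell\in R_1$ we have $R_\ell=R_{(\ell)}[\ell^{\pm1}]$. So the part of $Z$ over $\operatorname{Spec}R_\ell$ is $\pi^{-1}(D_+(\ell))\times\mathbb G_m$. The three properties of $Z$ therefore show that $Y$ is CM, that $\pi_*\mathcal O_Y=\mathcal O_X$, and that $R^i\pi_*\mathcal O_Y=0$ for $i>0$. ∎

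## 3. Proof of Theorem A

We include the standard Veronese argument for completeness.

**Lemma 3.** *Let $Y$ be projective of dimension $d\ge1$. If $Y$ is arithmetically CM, then it satisfies $(*)$. If $Y$ is CM, equidimensional and satisfies $(*)$, then it is arithmetically CM.*

*Proof.* Write $Y=\operatorname{Proj}R$, with $R$ standard graded and $\mathfrak m=R_+$. The ring $R$ is CM exactly when $H^i_{\mathfrak m}(R)=0$ for $i\le d$. By the comparison of local and sheaf cohomology, $(*)$ says that these modules vanish in degree $0$. This proves the first claim.

These modules vanish in large positive degrees by Serre vanishing. If $Y$ is CM and equidimensional, they also vanish in large negative degrees, by Serre duality and Serre vanishing. Local cohomology commutes with taking Veronese subrings. So under $(*)$, every sufficiently high Veronese subring of $R$ is CM. ∎

**Sufficiency.** Let $X$ be unmixed and satisfy $(*)$, and take $\pi:Y\to X$ from Theorem M. Then $Y$ is CM of pure dimension $d$, and $H^i(Y,\mathcal O_Y)=H^i(X,\mathcal O_X)$ for all $i$. Lemma 3 gives A(1).

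A nonsingular $X$ satisfying $(*)$ is connected, hence integral. So Lemma 3 applies to $X$ itself.

**Necessity.** Let $X$ be nonsingular and let $f:Y\to X$ be an arithmetic Macaulayfication. By Lemma 3, $Y$ satisfies $(*)$. In particular $Y$ is connected, so $X$ is connected and hence integral. It suffices to show that $f^*:H^i(X,\mathcal O_X)\to H^i(Y,\mathcal O_Y)$ is injective for all $i$.

By Serre vanishing, choose a line bundle $L$ on $Y$ with $R^jf_*L=0$ for $j>0$. The sheaf $f_*L$ has rank one. Since $X$ is nonsingular and projective, there is a finite resolution $\varepsilon:P^\bullet\to f_*L$ by vector bundles. The adjoint of $\varepsilon$ defines a map of complexes
$$\mathcal O_Y\to C^\bullet:=\mathcal Hom^\bullet(f^*P^\bullet,L).$$
The terms of $C^\bullet$ have no higher direct images, and $f_*C^\bullet=\mathcal Hom^\bullet(P^\bullet,f_*L)$. Composition with $\varepsilon$ is a quasi-isomorphism $\mathcal Hom^\bullet(P^\bullet,P^\bullet)\to f_*C^\bullet$ that sends $\mathrm{id}$ to $\varepsilon$. Hence the composite
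$$H^i(X,\mathcal O_X)\xrightarrow{f^*}H^i(Y,\mathcal O_Y)\to\mathbb H^i(Y,C^\bullet)\cong\mathbb H^i\big(X,\mathcal Hom^\bullet(P^\bullet,P^\bullet)\big)$$
is induced by $1\mapsto\mathrm{id}$.

The alternating trace $\mathcal Hom^\bullet(P^\bullet,P^\bullet)\to\mathcal O_X$ is a map of complexes. It sends $\mathrm{id}$ to $\sum_j(-1)^j\operatorname{rank}P^j=1$. So the composite has a left inverse, and $f^*$ is injective. ∎

## 4. Truncated Rees algebras

This section is independent of §§2–3. Let $R$ be a CM standard graded $k$-algebra of dimension $d+1\ge1$, with $\mathfrak m=R_+$. Let $I$ be a homogeneous ideal generated in degrees at most $\delta$, and let $\mathcal I$ be its sheaf on $X=\operatorname{Proj}R$.

Let $\pi:Y\to X$ be the blow-up of $\mathcal I$, with exceptional divisor $E$, and put $L=\mathcal O_Y(-E)$. On $Y$, the twist $(a)$ means tensoring with $\pi^*\mathcal O_X(a)$.

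**Theorem B** ([CH, Theorem 2.1]). *Suppose that $a(R)<0$, that $E$ is CM with dualizing sheaf $\omega_E$, and that*

- *the natural map $\mathcal I^q/\mathcal I^{q+1}\to\pi_*(L^q|_E)$ is an isomorphism for $q\ge0$;*
- *$R^i\pi_*(L^q|_E)=0$ for $i>0$ and $q\ge0$;*
- *$R^i\pi_*(\omega_E\otimes L^q)=0$ for $i>0$ and $q\ge2$.*

*Then $T=R[I_\lambda t]$ is CM for all $\lambda\gg0$.*

The assumption that $E$ is CM is tacit in [CH], where it is inherited from the setting of Cutkosky and Herzog [CHe]. It is necessary for the conclusion, and the remark below shows that it cannot be omitted.

The original proof combines six results of [CHe] with Hyry's method for bigraded local cohomology. Hà and Trung [HT] obtain more general results with explicit bounds, using Hyry's CM criterion and the asymptotic regularity of powers. Steps 1 and 2 below reprove the vanishing statements common to these approaches. Step 3 replaces the bigraded machinery.

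*Proof.* Replacing $I$ by $(I_\delta)$ changes neither $\mathcal I$ nor $T$ for $\lambda\ge\delta$. So assume that $I$ is generated in degree $\delta$. Give $(I^q)_at^q$ the bidegree $(a,q)$. Then
$$T=\bigoplus_{q\ge0,\ a\ge\lambda q}(I^q)_a\,t^q .$$
The scheme $Y$ has pure dimension $d$. It is CM, because the Cartier divisor $E$ and its complement are CM.

**Step 1. Direct images.** We claim that
$$R\pi_*L^q=\mathcal I^q\quad(q\ge0),\qquad R^i\pi_*(\omega_Y\otimes L^q)=0\quad(i>0,\ q\ge1).\tag{3}$$
Both statements hold for $q\gg0$ by Serre's theorems. The hypotheses let us descend on $q$, using
$$0\to L^{q+1}\to L^q\to L^q|_E\to0,$$
$$0\to\omega_Y\otimes L^{q+1}\to\omega_Y\otimes L^q\to\omega_E\otimes L^{q+1}\to0 .$$

**Step 2. The choice of $\lambda$.** For all large $\lambda$ we claim that
$$H^i_{\mathfrak m}(I^q)_a=0\qquad(i\ge0,\ q\ge0,\ a\ge\lambda q),\tag{4}$$
$$H^i(Y,\omega_Y\otimes L^q(a))=0\qquad(i>0,\ q\ge1,\ a\ge\lambda q).\tag{5}$$
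Graded by $a-\delta q$, the ring $R[It]$ is standard graded over the Noetherian ring $k[I_\delta t]$. Its irrelevant ideal is generated by $\mathfrak m$. Let $\Omega=\bigoplus_q\Omega_q$ be a finite bigraded $R[It]$-module. Serre vanishing for this grading gives $b\ge0$ such that
$$H^i_{\mathfrak m}(\Omega_q)_a=0\quad\text{for all $i,q$ and all }a\ge\delta q+b .$$
Taking $\Omega=R[It]$ and $\lambda\ge\delta+b$ gives (4) for $q\ge1$. For $q=0$, (4) holds because $R$ is CM and $a(R)<0$.

By (3), the group in (5) is $H^i(X,\pi_*(\omega_Y\otimes L^q)(a))$. Take $\Omega$ with associated sheaf $\omega_Y$. For $q\gg0$, independently of $a$, this group is $H^{i+1}_{\mathfrak m}(\Omega_q)_a$, and the bound above applies. Ordinary Serre vanishing handles the finitely many remaining $q$.

**Step 3. The Čech complex.** The homogeneous maximal ideal $\mathfrak M$ of $T$ is generated by a basis $\mathbf x$ of $R_1$ and a basis $\mathbf y$ of $I_\lambda t$. Since $\dim T\le d+2$, it suffices to show that $H^i_{\mathfrak M}(T)_{(a,q)}=0$ for $i<d+2$. We use the Čech complex on $\mathbf x,\mathbf y$. Note that multiplication by an element of $\mathbf y$ preserves $a-\lambda q$.

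*Suppose $a\ge\lambda q$.* For $q\geq 0$, the module $I^q/(I^q)_{\ge\lambda q}$ has finite length and lives in degrees below $\lambda q$. So by (4), the Čech complex of $T$ on $\mathbf x$ alone is exact in all bidegrees with $a\ge\lambda q$. This remains true after inverting any product of elements of $\mathbf y$. Hence the full Čech complex is exact in these bidegrees.

*Suppose $a<\lambda q$.* The terms in which no element of $\mathbf x$ is inverted vanish in this bidegree. The other terms are of two kinds.

- Those inverting only elements of $\mathbf x$ form the Čech complex of $\mathcal I^q(a)$ on $X$, shifted by one. They vanish if $q<0$.
- Those inverting elements of both $\mathbf x$ and $\mathbf y$ form a double Čech complex computing the cohomology of $L^q(a)$ on $Y$, shifted by two.

The differential from the first kind to the second induces pullback on cohomology, up to sign. If $q\ge0$, this is an isomorphism by (3), so the full complex is exact. If $q<0$, we obtain
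$$H^i_{\mathfrak M}(T)_{(a,q)}\cong H^{i-2}(Y,L^q(a))\cong H^{d+2-i}\big(Y,\omega_Y\otimes L^{-q}(-a)\big)^\vee .$$
Since $-a>\lambda(-q)$, this vanishes for $i<d+2$ by (5). ∎

**Remark (why $E$ must be assumed CM).** Take $R=k[x,y,u,v,w]/(xv-yu)$ and $I=(x^2,y^2)$, so that $a(R)=-3$. The sheaf $\mathcal I$ is invertible away from the vertex of $X$, so we work on the chart $w=1$. One chart of $Y$ has ring $k[x,u,xs,us,s^2]$, where $s=y/x$. This ring is not CM, so no $R[I_\lambda t]$ with $\lambda\ge2$ is CM.

Nevertheless, the three listed conditions hold. Let $Y'$ be the blow-up of $(x,y)$, which is the total space of $\mathcal O_{\mathbb P^1}(-1)^2$. It has trivial canonical bundle, and $R\Gamma(Y',\mathcal O(j))=(x,y)^j$ for $j\ge0$. Let $\nu:Y'\to Y$ be the normalization and $C\cong\mathbb P^1$ the fibre of $Y$ over the vertex. The charts give
$$0\to L^q\to\nu_*\mathcal O(2q)\to\mathcal O_C(q-1)\to0 .$$
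For $q\ge0$, the last map is onto on global sections, with kernel $I^q$. So $R\pi_*L^q=\mathcal I^q$, which gives the first two conditions.

Dualizing the case $q=0$ shows that the dualizing complex of $Y$ has cohomology sheaves $\nu_*\mathcal O_{Y'}$ and $\mathcal O_C(-1)$. Since $C\subset E$, adjunction gives
$$0\to\nu_*\mathcal O(2q)\to\nu_*\mathcal O(2q-2)\to\omega_E\otimes L^q\to\mathcal O_C(q-1)\to0 .$$
The third condition follows.
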